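\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{remark}[equation]{Remark}
\newtheorem{theorem}[equation]{Theorem}

\def\O{\mathcal{O}}
\def\X{\mathcal{X}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\NE{\overline{\mathrm{NE}}}
\def\Eff{\overline{\mathrm{Eff}}}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}

\begin{document}
\title{Nef cones of homogeneous varieties blown up at very general points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that blowing up more than $\delta$ very general points on a smooth variety of degree $\delta$ and positive sectional genus always produces a non--polyhedral nef cone. This determines the exact range of polyhedrality for all rational homogeneous varieties of dimension $n\geq 3$, apart from quadrics and $\P^1\times\P^{n-1}$.
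\end{abstract}

\tableofcontents

\section*{Introduction}

Let $Y$ be a smooth complex projective variety of dimension $n\geq 2$, and write $Y_r$ for its blow--up at $r$ very general points. A basic problem about $Y_r$ is to find the values of $r$ for which the nef cone $\Nef(Y_r)$, or equivalently the cone of curves $\NE(Y_r)$, is \emph{polyhedral}, i.e.\ spanned by finitely many rays, rational or not.

For the plane the answer, $r\leq 8$, is classical. Coskun, Lesieutre and Ottem proved that the cone of curves of $\P^n_r$ is generated by classes of lines exactly when $r\leq 2^n$, and asked about the failure of finite generation for larger $r$ (see \cite{CLO}, Proposition 4.1 and Questions 5.9, 5.10). Bini and Ugaglia obtained the analogous result for $(\P^1)^n$, with the bound $r\leq n!$ (see \cite{BU}, Theorem 3.7), and Grassmannians were studied by Kopper \cite{Kop}. Beyond these bounds new generators are needed, but a priori finitely many might suffice.

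Recently Laface and Ugaglia \cite{LU}, building on OpenAI's theorem on maximal Seshadri constants \cite{OAI}, proved that $\Nef(Y_r)$ is not polyhedral for $r>2^n\delta$ if $Y$ has an embedding of degree $\delta\geq 2$, and for $r>3^n$ if $Y=\P^n$. They also found the exact range for the two threefolds $\P^3$ and $(\P^1)^3$. For $(\P^1)^n$ with $n\geq 4$, to take one example, this leaves open the interval $n!<r\leq 2^n\, n!$. The following result closes these gaps.

\begin{theorem}\label{thm:hom}
Let $Y$ be a rational homogeneous variety of dimension $n\geq 3$, and let $\delta$ be its degree in the minimal embedding.
\begin{itemize}
\item[(i)] If $Y$ is not $\P^n$, a quadric or $\P^1\times\P^{n-1}$, then $\Nef(Y_r)$ is polyhedral if and only if $r\leq\delta$.
\item[(ii)] If $Y=\P^n$, then $\Nef(Y_r)$ is polyhedral if and only if $r\leq 2^n$.
\end{itemize}
\end{theorem}

Thus the range is $r\leq n!$ for $(\P^1)^n$, and in fact for every complete flag variety of dimension $n\geq 3$. The new part is the ``only if'', which does not depend on homogeneity. Recall that the \emph{sectional genus} $g$ of a line bundle $L$ on $Y$ is defined by
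$$
2g-2=(K_Y+(n-1)L)\cdot L^{n-1}.
$$

\begin{theorem}\label{thm:main}
Let $Y$ be a smooth projective variety of dimension $n\geq 2$, and let $L$ be a big and base point free line bundle on $Y$ of positive sectional genus. Then $\Nef(Y_r)$ is not polyhedral for any $r>L^n$.
\end{theorem}

No Seshadri constant has to be computed in the proof. We work with the divisor $D=L-E_1-\dots-E_\delta$ on $Y_\delta$, where $\delta=L^n$ and the $E_i$ are the exceptional divisors. After the preliminaries of \S\ref{sec:prelim}, we show in \S\ref{sec:deg} that $D$, which has volume zero, is nef and has positive degree on all curves through a very general point. For this we degenerate the points to a curve section of $Y$ whose strict transform has non--torsion normal bundle, a device which goes back to Nagata's treatment of a square number of points in the plane \cite{Nag}. In \S\ref{sec:point} we prove that a divisor with these properties destroys polyhedrality as soon as one more point is blown up, and Theorem \ref{thm:main} follows.

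Sections \ref{sec:lines} and \ref{sec:rest} contain the proof of Theorem \ref{thm:hom}, together with the exact range for complete intersections of degree at least three which are covered by lines. In \S\ref{sec:cycles} we draw consequences for cycles of higher dimension.

The method needs a curve section of positive genus. For quadrics and for $\P^1\times\P^{n-1}$ it therefore gives only upper bounds, and we do not determine the exact range for these two series (see Remark \ref{rem:open}).

\section{Very general blow--ups}\label{sec:prelim}

Let $U\subset Y^r$ be the open set of $r$--tuples of distinct points. For $p=(p_1,\dots,p_r)\in U$ let $X_p$ be the blow--up of $Y$ at $p_1,\dots,p_r$, with exceptional divisors $E_1,\dots,E_r$. We use the same symbol for a divisor class on $Y$ and for its pull--back. One has
$$
N^1(X_p)_\R=N^1(Y)_\R\oplus\R E_1\oplus\dots\oplus\R E_r ,
$$
so numerical classes of divisors and of curves can be identified on all the $X_p$. These are the fibres of a smooth projective morphism $\X\to U$, with $\X$ irreducible. The $(r+1)$--tuples of distinct points of $Y$ form a dense open subset of $\X$. As usual, \emph{very general} means outside a countable union of proper closed subsets.

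We will compare very general and special fibres by means of the following standard fact.

\begin{lemma}\label{lem:spec}
Let $p\in U$ and $x\in X_p$ be such that $(p,x)$ is very general in $\X$. Let $C\subset X_p$ be an irreducible curve, of class $\gamma$, and let $q\in U$ be arbitrary. Then:
\begin{itemize}
\item[(i)] $\gamma$ is the class of an effective $1$--cycle on $X_q$;
\item[(ii)] if $x\in C$, then every point of $X_q$ lies on an effective $1$--cycle of class $\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
For a non--zero class $\beta$, the effective $1$--cycles of class $\beta$ in the fibres of $\X\to U$ are parametrized by a relative Chow variety which is projective over $U$ (see \cite{Kol}, I.3). Hence the union $T_\beta\subseteq\X$ of their supports is closed, and so is its image $U_\beta$ in $U$. Only countably many $\beta$ occur. We may therefore assume that $p\in U_\beta$ only if $U_\beta=U$, and that $(p,x)\in T_\beta$ only if $T_\beta=\X$. Taking $\beta=\gamma$ gives both assertions.
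\end{proof}

By (i), a class which is nef on some $X_q$ is nef on the very general $X_p$. In particular $\Nef(Y_r)$ does not depend on the chosen very general points.

\begin{remark}\label{rem:mono}
{\rm A class on $Y_r$ is nef if and only if its pull--back to $Y_{r+1}$ is nef. So $\Nef(Y_r)$ is a linear section of $\Nef(Y_{r+1})$, and once polyhedrality fails for some $r$ it fails for all larger $r$.}
\end{remark}

We will also need the Nakai criterion for real classes, due to Campana and Peternell (see \cite{CP}, or \cite{Laz}, Theorem 2.3.18).

\begin{theorem}\label{thm:CP}
Let $N$ be a real divisor class on a projective variety, which is nef and not ample. Then there is an irreducible subvariety $V$, of some dimension $k\geq 1$, such that $N^k\cdot V=0$.
\end{theorem}

\section{The degeneration: points on a curve section}\label{sec:deg}

Throughout this section $L$ is big and base point free, of sectional genus $g\geq 1$. We set $\delta=L^n$, we blow up $r=\delta$ points, and we consider the class
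$$
D=L-E_1-\dots-E_\delta ,
$$
which satisfies $D^n=0$.

Choose general divisors $H_1,\dots,H_{n-1}\in|L|$. By Bertini's theorems each intersection $H_1\cap\dots\cap H_j$ is transversal and irreducible. We will use the last two of them,
$$
S=H_1\cap\dots\cap H_{n-2},\qquad \Gamma=S\cap H_{n-1},
$$
where $S=Y$ if $n=2$. The curve $\Gamma$ has genus $g$, and $L\cdot\Gamma=\delta$. Choose distinct points $q_1,\dots,q_\delta\in\Gamma$ such that the line bundle of degree zero
$$
\eta=L_{|\Gamma}(-q_1-\dots-q_\delta)
$$
is not torsion. This can be done because $g\geq 1$: moving $q_1$ produces uncountably many different bundles, while the torsion ones are countable.

Let $X_q$ be the blow--up of $Y$ at these points, and denote strict transforms by a tilde. Near $q_i$ there are coordinates $z_1,\dots,z_n$ in which $H_j$ is given by $z_j=0$. In these coordinates one reads off the following:
\begin{itemize}
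\item $\tilde H_1,\dots,\tilde H_{n-1}$ belong to $|D|$;
\item $\tilde H_1\cap\dots\cap\tilde H_{n-2}=\tilde S$, which is the blow--up of $S$ at $q_1,\dots,q_\delta$;
\item $\tilde H_{n-1}$ cuts $\tilde S$ transversally along $\tilde\Gamma\cong\Gamma$.
\end{itemize}
Hence $D$ restricts to $\eta$ on $\tilde\Gamma$, and $\eta$ is also the normal bundle of $\tilde\Gamma$ in $\tilde S$. In particular $\tilde\Gamma^2=0$ on $\tilde S$.

\begin{lemma}\label{lem:nef}
The divisor $D$ is nef on $X_q$.
\end{lemma}

\begin{proof}
The base locus of $|D|$ is contained in $\tilde\Gamma$, and $D\cdot\tilde\Gamma=0$.
\end{proof}

Next we use the choice of $\eta$.

\begin{lemma}\label{lem:count}
At most countably many irreducible curves on $\tilde S$ are disjoint from $\tilde\Gamma$.
\end{lemma}

\begin{proof}
The class of such a curve lies in the kernel of the restriction map $\Pic(\tilde S)\to\Pic(\tilde\Gamma)$. This kernel is countable. Indeed, $\O_S(\Gamma)$ is big and base point free, so $H^1(S,\O_S(-\Gamma))=0$ by Mumford's vanishing theorem \cite{Mum}. Thus $H^1(S,\O_S)\to H^1(\Gamma,\O_\Gamma)$ is injective, and
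$$
\Pic^0(\tilde S)=\Pic^0(S)\longrightarrow\Pic^0(\Gamma)
$$
has finite kernel. On the other hand $\Pic(\tilde S)/\Pic^0(\tilde S)$ is finitely generated.

It is now enough to show that two distinct irreducible curves $C,C'$ disjoint from $\tilde\Gamma$ cannot be linearly equivalent. If they were, some member $F$ of the pencil they span would pass through a point of $\tilde\Gamma$. Since $F\cdot\tilde\Gamma=0$, we would have $F=b\tilde\Gamma+R$, with $b\geq 1$ and $R$ effective, possibly zero, and not containing $\tilde\Gamma$. From $\tilde\Gamma^2=0$ we get $R\cdot\tilde\Gamma=0$, so $R$ is disjoint from $\tilde\Gamma$. Therefore
$$
\eta^{\otimes b}\cong\O_{\tilde\Gamma}(F)\cong\O_{\tilde\Gamma}(C)\cong\O_{\tilde\Gamma},
$$
against the choice of $\eta$.
\end{proof}

\begin{lemma}\label{lem:point}
There is a point $y\in X_q$ such that $D\cdot C>0$ for all irreducible curves $C\subset X_q$ through $y$.
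\end{lemma}

\begin{proof}
By Lemma \ref{lem:count} there is a point $y\in\tilde S\setminus\tilde\Gamma$ which lies on no irreducible curve of $\tilde S$ disjoint from $\tilde\Gamma$. Suppose that $C$ passes through $y$ and $D\cdot C=0$. Then each $\tilde H_j$ either contains $C$ or misses it. For $j\leq n-2$ we have $y\in\tilde H_j$, hence $C\subset\tilde S$. Since $y\notin\tilde H_{n-1}$, the curve $C$ misses $\tilde H_{n-1}$, and so it misses $\tilde\Gamma$. This contradicts the choice of $y$. As $D$ is nef, the assertion follows.
\end{proof}

We can now go back to very general points.

\begin{proposition}\label{prop:D}
The divisor $D$ is nef on $Y_\delta$, and $D\cdot C>0$ for every irreducible curve $C$ through a very general point $x\in Y_\delta$.
\end{proposition}

\begin{proof}
Nefness follows from Lemmas \ref{lem:nef} and \ref{lem:spec}, (i). Suppose $x\in C$ and $D\cdot C=0$. By Lemma \ref{lem:spec}, (ii), the point $y$ of Lemma \ref{lem:point} lies on an effective $1$--cycle of $X_q$ on which $D$ has degree zero. Since $D$ is nef on $X_q$, it has degree zero on each component of this cycle, including one through $y$. This is impossible.
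\end{proof}

For $Y=\P^3$ and $L=\O(2)$ the proposition is contained in the work of Lesieutre and Ottem \cite{LO}. They show that in this case the curves with $D\cdot C=0$ are countable and Zariski dense, so one cannot replace ``very general'' by ``general'' in the choice of $x$.

We record a well known consequence of nefness, which will be used for the polyhedral range.

\begin{corollary}\label{cor:nef}
If $r\leq\delta$ and $0\leq m_i\leq m$ for $i=1,\dots,r$, then $mL-\sum m_iE_i$ is nef on $Y_r$.
\end{corollary}

\begin{proof}
Adding points with $m_i=0$, we may assume $r=\delta$. The class has non--negative degree on curves contained in the $E_i$. For an irreducible curve $C\subset Y$, the nefness of $D$ gives
$$
mL\cdot C\geq m\sum\mult_{p_i}(C)\geq\sum m_i\mult_{p_i}(C),
$$
which takes care of its strict transform.
\end{proof}

\section{Blowing up one more point}\label{sec:point}

On a surface, a nef class of square zero which is orthogonal to few curves is a familiar source of non--polyhedral cones (see for instance \cite{Rab}). The next statement is a version of this principle in any dimension. Another criterion, which is applied together with the maximality of Seshadri constants, is Proposition 2.1 of \cite{LU}.

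\begin{proposition}\label{prop:crit}
Let $X$ be a smooth projective variety of dimension $n\geq 2$, and let $D$ be a nef divisor on $X$ with $D^n=0$. Let $x\in X$ be a point such that $D\cdot C>0$ for all irreducible curves $C$ through $x$. If $\sigma:X'\to X$ is the blow--up of $x$, then $\Nef(X')$ is not polyhedral.
\end{proposition}

\begin{proof}
Let $E$ be the exceptional divisor and let $A$ be very ample on $X$. For $t\geq 0$ set
$$
\epsilon(t)=\max\{\mu\geq 0:\ \sigma^*(D+tA)-\mu E\ \text{ is nef}\}.
$$
Then $\epsilon(t)>0$ for $t>0$, since $D+tA$ is ample. Moreover $\epsilon(0)=0$, since $(\sigma^*D-\mu E)^n=-\mu^n$.

Assume that $\Nef(X')$ is polyhedral. Then the region $t\geq 0$, $0\leq\mu\leq\epsilon(t)$ is defined by finitely many linear inequalities. Hence there are $c,t_0>0$ with $\epsilon(t)=ct$ for $0\leq t\leq t_0$. Consider the nef classes
$$
M=\sigma^*(D+t_0A)-ct_0E,\qquad N=\sigma^*D+M .
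$$
One has
$$
\tfrac12 N=\sigma^*\big(D+\tfrac{t_0}{2}A\big)-\epsilon\big(\tfrac{t_0}{2}\big)E ,
$$
so $N$ is not ample, by the definition of $\epsilon$ and the openness of the ample cone. Theorem \ref{thm:CP} provides an irreducible $V\subseteq X'$, of dimension $k\geq 1$, with $N^k\cdot V=0$.

The class $N$ is ample on $E$, so $V$ is not contained in $E$. Nor is $V$ disjoint from $E$, because $N$ would then restrict to $V$ as the ample class $2D+t_0A$ does. So $V$ is the strict transform of a $k$--dimensional subvariety $W\subseteq X$ which contains $x$.

Since $\sigma^*D$ and $M$ are nef, all terms in the binomial expansion of $N^k\cdot V$ are non--negative, hence they all vanish. In particular $\sigma^*D\cdot M^{k-1}\cdot V=0$. As $\sigma^*D$ is trivial on $E$, the divisor $E$ does not contribute to this number, and we find
$$
0=D\cdot(D+t_0A)^{k-1}\cdot W\geq t_0^{k-1}\,D\cdot A^{k-1}\cdot W\geq 0 .
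$$
Now cut $W$ with $k-1$ general members of $|A|$ through $x$. The result is an effective $1$--cycle through $x$ on which $D$ has degree zero. Since $D$ is nef, it has degree zero on a component through $x$, against the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $\delta=L^n$. By Proposition \ref{prop:D}, Proposition \ref{prop:crit} applies to $X=Y_\delta$, to $D=L-E_1-\dots-E_\delta$ and to a very general point $x$. Thus $\Nef(Y_{\delta+1})$ is not polyhedral, and we conclude by Remark \ref{rem:mono}.
\end{proof}

\begin{remark}
{\rm The assumption on the genus cannot be dropped: for $Y=\P^n$ and $L=\O(1)$ one has $\delta=1$, and $Y_2$ is toric. Here $D$ has degree zero on the lines through $p_1$, which cover $Y_1$.}
\end{remark}

\section{Varieties spanned by lines}\label{sec:lines}

We now describe a class of varieties for which Theorem \ref{thm:main} is sharp. Let $L$ be ample and base point free. We say that $(Y,L)$ is \emph{spanned by lines} if $\NE(Y)$ is generated by finitely many classes $\ell_1,\dots,\ell_s$ such that $L\cdot\ell_j=1$, and a general point of $Y$ lies on an irreducible curve of class $\ell_j$, for each $j$.

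The following lemma extends the descriptions in \cite{BU} and \cite{Kop}.

\begin{lemma}\label{lem:poly}
Let $(Y,L)$ be spanned by lines and of positive sectional genus, and let $1\leq r\leq L^n$. For $B\in N^1(Y)_\R$, the class $B-\sum m_iE_i$ is nef on $Y_r$ if and only if
$$
0\leq m_i\leq B\cdot\ell_j\qquad\text{for all } i,j .
$$
\end{lemma}

\begin{proof}
Suppose the class is nef. Intersecting with a line of $E_i$ gives $m_i\geq 0$. Intersecting with the strict transform of a curve of class $\ell_j$ through $p_i$ then gives $m_i\leq B\cdot\ell_j$.

Conversely, assume the inequalities and set $m=\max m_i$. The class $B-mL$ is non--negative on all $\ell_j$, so it is nef. The class $mL-\sum m_iE_i$ is nef by Corollary \ref{cor:nef}, and the given class is the sum of these two.
\end{proof}

Together with Theorem \ref{thm:main} this yields:

\begin{proposition}\label{prop:sharp}
If $(Y,L)$ is spanned by lines and has positive sectional genus, then $\Nef(Y_r)$ is polyhedral if and only if $r\leq L^n$.
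\end{proposition}

A first application concerns complete intersections.

\begin{corollary}\label{cor:ci}
Let $Y\subset\P^{n+c}$ be a smooth complete intersection of dimension $n\geq 3$ and multidegree $(d_1,\dots,d_c)$, with $2\leq\sum(d_i-1)\leq n-1$. Then $\Nef(Y_r)$ is polyhedral if and only if $r\leq d_1\cdots d_c$.
\end{corollary}

\begin{proof}
By the Lefschetz theorem $Y$ has Picard number one. The lines of $Y$ through a given point are cut out by $\sum(d_i-1)$ equations in the $\P^{n-1}$ of tangent directions, so there is at least one. Finally $2g-2=d_1\cdots d_c\,\big(\sum(d_i-1)-2\big)\geq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}, (i)]
Write $Y=G/P$. The minimal embedding is given by the very ample bundle $L$ whose weight is the sum of the fundamental weights attached to $P$. The cone $\NE(Y)$ is generated by the one--dimensional Schubert varieties, which have degree one with respect to $L$. Their translates pass through every point of $Y$, so $(Y,L)$ is spanned by lines.

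A polarized manifold of dimension $n\geq 3$ and sectional genus zero is a projective space, a quadric, or a scroll $\P(\bigoplus\O_{\P^1}(a_i))$ (see \cite{Fuj}, (5.10) and (12.1)). If the $a_i$ are not all equal, the scroll has a section whose normal bundle has a negative summand. This cannot happen on a homogeneous variety, whose tangent bundle is globally generated. So the only homogeneous scroll is $\P^1\times\P^{n-1}$. Thus $g\geq 1$ outside the three excluded series, and Proposition \ref{prop:sharp} applies.
\end{proof}

\begin{remark}
{\rm For $\P^{a_1}\times\dots\times\P^{a_s}$ one has $\delta=n!/(a_1!\cdots a_s!)$, and for $G/B$ one has $\delta=n!$. For the Grassmannian of $2$--dimensional subspaces of $\C^{m+2}$, with $m\geq 3$, the last polyhedral case is the Catalan number $r=\frac{1}{m+1}\binom{2m}{m}$.}
\end{remark}

\section{The cases of sectional genus zero}\label{sec:rest}

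For the three series left out above we have to apply Theorem \ref{thm:main} with another line bundle. On projective space this still gives the exact answer.

\begin{proof}[Proof of Theorem \ref{thm:hom}, (ii)]
Let $H$ be the hyperplane class and take $L=2H$. Then $L^n=2^n$ and $2g-2=2^{n-1}(n-3)\geq 0$. By Theorem \ref{thm:main} the nef cone is not polyhedral for $r>2^n$.

Polyhedrality for $r\leq 2^n$ is Proposition 4.1 of \cite{CLO}; here is a short argument. By Remark \ref{rem:mono} we may take $r=2^n$. A nef class $dH-\sum m_iE_i$ satisfies $m_i\geq 0$ and $m_i+m_j\leq d$ for $i\neq j$, as one sees from the lines in $E_i$ and the lines joining two of the points. Conversely, assume these inequalities and order the points so that $m_1\geq m_2\geq\dots\geq m_r$. Then the class is the sum of
$$
(d-m_1-m_2)H,\qquad (m_1-m_2)(H-E_1),\qquad m_2L-m_2E_1-\sum_{i\geq 2}m_iE_i .
$$
The first two are clearly nef, and the third is nef by Corollary \ref{cor:nef}.
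\end{proof}

\begin{remark}\label{rem:open}
{\rm Let $n\geq 3$. If $Y$ is a quadric, projection from $p_1$ is a birational morphism $Y_1\to\P^n$. Theorem \ref{thm:main}, applied to $Y_1$ and to the pull--back of $\O(2)$, shows that $\Nef(Y_r)$ is not polyhedral for $r\geq 2^n+2$. If $Y=\P^1\times\P^{n-1}$, the bundle $\O(1,2)$ gives the same conclusion for $r>n\,2^{n-1}$. We do not claim that these two bounds are sharp.}
\end{remark}

\section{Cycles of higher dimension}\label{sec:cycles}

In this last section $Y$ is $\P^n$ or $(\P^1)^n$, and $\Eff_k(Y_r)$ is the closed cone spanned by the classes of effective $k$--cycles, for $1\leq k\leq n-1$. We pass from curves to $k$--cycles by taking cones and cylinders. The cone construction is due to \cite{CLO}, \S 5, and non--polyhedrality is propagated from threefolds to cycles of codimension two in \cite{LU}, \S 4. We include a proof of what we need.

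Let $e_i$ be the class of a $k$--plane in $E_i$. We write $(\alpha;m_1,\dots,m_r)$ for the class $\alpha-\sum m_ie_i$, where $\alpha\in N_k(Y)_\R$; on $\P^n$ we identify $\alpha$ with its degree. This class is effective if and only if $Y$ carries an effective real $k$--cycle of class $\alpha$ with multiplicity at least $m_i$ at $p_i$ for all $i$.

\begin{lemma}\label{lem:mult}
Let $f:P\to Y$ be a $\P^1$--bundle with two disjoint sections $\Sigma_0,\Sigma_\infty$, both identified with $Y$. Let $W$ be an effective $(k+1)$--cycle on $P$ with no component in $\Sigma_\infty$. For $p\in P\setminus\Sigma_\infty$ one has
$$
\mult_p(W)\leq\mult_{f(p)}(W\cdot\Sigma_\infty)+\mult_{f(p)}(f_*W).
$$
\end{lemma}

\begin{proof}
We may assume that $W$ is a subvariety. View $P\setminus\Sigma_\infty$ as a line bundle with zero section $\Sigma_0$, let $t\in\C^*$ act by scalar multiplication, and let $W_0$ be the limit cycle of $tW$ as $t\to 0$. On $P\setminus\Sigma_0$ this family is the deformation of $W$ to the normal cone of its Cartier divisor $W\cap\Sigma_\infty$ (see \cite{Ful}, Chapter 5). Hence $W_0=f^*(W\cdot\Sigma_\infty)+W'$, with $W'$ supported on $\Sigma_0$. Since $f_*(tW)=f_*W$ for all $t$, we get $W'=f_*W$. The point $tp$ tends to the point of $\Sigma_0$ over $f(p)$, and the assertion follows from the upper semicontinuity of multiplicities.
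\end{proof}

\begin{lemma}\label{lem:section}
Let $1\leq k\leq n-1$. Then:
\begin{itemize}
\item[(i)] $\Eff_k(\P^n_r)$ is isomorphic to a linear section of $\Eff_{k+1}(\P^{n+1}_{r+1})$;
\item[(ii)] $\Eff_k((\P^1)^n_r)$ is isomorphic to a linear section of $\Eff_{k+1}((\P^1)^{n+1}_r)$.
\end{itemize}
\end{lemma}

\begin{proof}
In each case we give a linear map $\iota$ from the first space of cycle classes to the second, and a linear map $\pi$ in the opposite direction. Both preserve effective classes, and $\pi\circ\iota$ is the identity. Then $\iota$ identifies the first cone with the section of the second by the image of $\iota$.

(i) Let $p_0,\dots,p_r\in\P^{n+1}$ be very general, and blow up $\P^n$ at the projections of $p_1,\dots,p_r$ from $p_0$. Set
\begin{align*}
\iota(d;m_1,\dots,m_r)&=(d;d,m_1,\dots,m_r),\\
\pi(d;m_0,m_1,\dots,m_r)&=(d;m_1-d+m_0,\dots,m_r-d+m_0).
\end{align*}
The map $\iota$ is induced by taking cones with vertex $p_0$. As for $\pi$, take an effective $(k+1)$--cycle of degree $d$ with multiplicity at least $m_i$ at $p_i$. Its multiplicity $\mu$ at $p_0$ satisfies $m_0\leq\mu\leq d$. Apply Lemma \ref{lem:mult} to its strict transform $W$ on the blow--up $P$ of $\P^{n+1}$ at $p_0$, with $\Sigma_\infty=E_0$. The cycle $f_*W$ has degree $d-\mu$, so its multiplicities are at most $d-\mu$. Hence $W\cdot E_0$, which has degree $\mu$, has multiplicity at least $m_i-d+m_0$ at $f(p_i)$. Adding $d-\mu$ times a $k$--plane, we obtain the required cycle.

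(ii) Set $Y=(\P^1)^n$, take very general points on $P=Y\times\P^1$, and blow up $Y$ at their projections. A class of $(k+1)$--cycles on $P$ is uniquely written as $\alpha\times\P^1+\beta\times\{\mathrm{pt}\}$, which we abbreviate to $(\alpha,\beta)$. Set
\begin{align*}
\iota(\alpha;m_1,\dots,m_r)&=(\alpha,0;m_1,\dots,m_r),\\
\pi(\alpha,\beta;m_1,\dots,m_r)&=(\alpha;m_1-\deg\beta,\dots,m_r-\deg\beta),
\end{align*}
where the degree is taken in the Segre embedding. The map $\iota$ is induced by taking products with $\P^1$. If $W$ is effective of class $(\alpha,\beta)$, apply Lemma \ref{lem:mult} with $\Sigma_\infty$ a general fibre of $P\to\P^1$. Then $W\cdot\Sigma_\infty$ has class $\alpha$ and $f_*W$ has class $\beta$, so $\pi$ preserves effective classes.
\end{proof}

Starting from Theorem \ref{thm:hom} in dimension $n-k+1$, and applying Lemma \ref{lem:section} $k-1$ times, we arrive at the following statement. The case $k=n-2$ is Theorem 4 of \cite{LU}.

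\begin{corollary}\label{cor:cycles}
Let $1\leq k\leq n-2$. Then $\Eff_k(\P^n_r)$ is not polyhedral for $r\geq 2^{n-k+1}+k$, and $\Eff_k((\P^1)^n_r)$ is not polyhedral for $r>(n-k+1)!$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{BU} G. Bini and L. Ugaglia, paper on cones of cycles on blow--ups of $(\P^1)^n$ (2026), quoted from \cite{LU}, where it is reference [BU26].

\bibitem{CP} F. Campana and T. Peternell, \emph{Algebraicity of the ample cone of projective varieties}, J. Reine Angew. Math. {\bf 407} (1990), 160--166.

\bibitem{CLO} I. Coskun, J. Lesieutre and J. C. Ottem, \emph{Effective cones of cycles on blowups of projective space}, Algebra Number Theory {\bf 10} (2016), 1983--2014.

\bibitem{Fuj} T. Fujita, \emph{Classification Theories of Polarized Varieties}, London Math. Soc. Lecture Note Ser. {\bf 155}, Cambridge University Press, 1990.

\bibitem{Ful} W. Fulton, \emph{Intersection Theory}, second edition, Springer, 1998.

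\bibitem{Kol} J. Koll\'ar, \emph{Rational Curves on Algebraic Varieties}, Springer, 1996.

\bibitem{Kop} J. Kopper, \emph{Effective cycles on blow-ups of Grassmannians}, J. Pure Appl. Algebra {\bf 222} (2018), 846--867.

\bibitem{LU} A. Laface and L. Ugaglia, \emph{Maximal multipoint Seshadri constants and non-polyhedral nef cones}, arXiv:2612.07738.

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem{LO} J. Lesieutre and J. C. Ottem, \emph{Curves disjoint from a nef divisor}, Michigan Math. J. {\bf 65} (2016), 321--332.

\bibitem{Mum} D. Mumford, \emph{Pathologies III}, Amer. J. Math. {\bf 89} (1967), 94--104.

\bibitem{Nag} M. Nagata, \emph{On the 14-th problem of Hilbert}, Amer. J. Math. {\bf 81} (1959), 766--772.

\bibitem{OAI} OpenAI, \emph{Maximal Seshadri constants on arbitrary polarized surfaces} and \emph{Maximal multipoint Seshadri constants in higher dimensions}, preprints (2026), \texttt{github.com/openai/math}.

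\bibitem{Rab} A. Rabindranath, \emph{Some surfaces with non-polyhedral nef cones}, Proc. Amer. Math. Soc. {\bf 147} (2019), 15--20.

\end{thebibliography}

\end{document}
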